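# Skipping the rejected moves of the pivot algorithm for self-avoiding walks

Claude

*Autonomous unpublished manuscript*

## Abstract

The pivot algorithm for $N$-step self-avoiding walks accepts a fraction $N^{-p}$ of its proposals, with $p\approx0.19$ in two dimensions and $p\approx0.11$ in three. The fastest existing implementation takes time $N^{p+o(1)}$ per accepted pivot, and no implementation that examines every proposal can do better. We show how to discard proposals in bulk without generating them. Under scaling assumptions of the kind used for the earlier implementations, this lowers the exponent to $p/(1+p)$ without changing the Markov chain. On the square lattice, a winding-number test lowers it to zero under a further scaling hypothesis. In every dimension we also construct a rejection-free restriction of the chain. It preserves the uniform distribution exactly, and each of its pivots takes polylogarithmic time in the worst case. It omits a vanishing fraction of the accepted pivots if near contacts within the walk are rare, which we prove in five or more dimensions.

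## 1 Introduction

The self-avoiding walk (SAW) is the basic lattice model of a polymer in a good solvent. The most efficient known way to sample it at fixed length $N$ is the pivot algorithm of Lal [1] and Madras and Sokal [2]. An iteration applies a random lattice symmetry to the part of the walk beyond a random site, and keeps the result if it is self-avoiding. The fraction $f$ of proposals that are kept decays like $N^{-p}$. Global observables are believed to decorrelate after a few accepted pivots, so implementations are compared by the time $T(N)$ per accepted pivot.

Madras and Sokal obtained $T(N)=O(N)$ with a hash table. Kennedy [3] obtained $O(N^q)$ with $q<1$ by postponing pivots and using distances to skip comparisons. He estimated $q<0.57$ for $d=2$ and $q<0.85$ for $d=3$. Clisby [4,5] then stored the walk in a binary tree of bounding boxes, the SAW-tree, and found a time of at most about $\log N$ per *attempted* pivot. This gives $q=p$. The SAW-tree has since been extended off the lattice [6,7] and run in parallel [6], but the exponent of the total work has stayed at $p$. All of these running times rest on scaling arguments and measurements.

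To get below $p$, one must avoid looking at most of the proposals. We maintain a set of moves that pass a *screen*, count that set, and sample from it directly. We give three screens.

1. The **local screen** simulates the pivot chain exactly, with $T(N)\le N^{p/(1+p)+o(1)}$. The exponent drops from $0.19$ to $0.16$ for $d=2$, and from $0.11$ to $0.10$ for $d=3$.
2. The **crossing screen** simulates the pivot chain on $\mathbb Z^2$ exactly, with $T(N)=N^{o(1)}$.
3. The **clearance screen** works in every dimension and gives $T(N)=(\log N)^{O(1)}$. It simulates a slightly restricted chain, which has exactly the same stationary distribution and retains a fraction $1-o(1)$ of the accepted pivots.

The correctness of all three algorithms, and the worst-case cost of maintaining the screens, are proved without assumptions. For $d=2,3$, the bounds on $T(N)$ and on the retained fraction are conditional. The first result uses the Madras–Sokal scaling assumption and a tail form of Clisby's estimate. The other two use hypotheses about near contacts, which we motivate but do not prove. For $d\ge5$ the third result is unconditional. We report no simulations.

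Several ingredients are borrowed. Advancing the clock over rejected moves is due to Bortz, Kalos and Lebowitz [8]. Sampling from a tree of rates [9] and screening with cell-based bounds [10] are also established techniques. The tree of boxes is Clisby's, and comparing only boundedly many blocks at each scale is familiar from the fast multipole method [11]. The closest precursor is a remark of Clisby and Ho [6]: an intersection found for one proposal survives any pivot made outside the loop that it closes. They suggest using this to recycle tests within a parallel batch.

Section 2 describes the screens and proves them correct. Section 3 bounds their running times.

## 2 The implementation

Let $\omega(0)=0,\omega(1),\dots,\omega(N)$ be a SAW on $\mathbb Z^d$, $d\ge2$, extended to real arguments by linear interpolation. Distances and diameters refer to the maximum norm $\|\cdot\|$. Let $\mathcal G$ be the group of lattice symmetries fixing the origin. A *move* is a pair $(l,g)$ with $0\le l<N$ and $g\in\mathcal G\setminus\{1\}$, so there are $M=N(|\mathcal G|-1)$ moves. It produces the walk

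$$
\bar\omega(j)=\begin{cases}\omega(j),& j\le l,\\ \omega(l)+g[\omega(j)-\omega(l)],& j\ge l.\end{cases}
$$

The move is *valid* if $\bar\omega$ is self-avoiding. An *ordinary iteration* picks a move uniformly and carries it out if it is valid. The move $(l,g^{-1})$ takes $\bar\omega$ back to $\omega$, so the transition matrix is symmetric. It is also irreducible [2]. Moves with $l=0$ are always valid, so $f\ge1/N$.

Arithmetic on $O(\log N)$-bit integers and the drawing of a uniform or geometric random number each count as one operation. Constants may depend on $d$.

For $0\le h\le\lceil\log_2N\rceil$, the *blocks of level $h$* are the intervals

$$
B=[a,b]=[\,i2^h,\ \min\{(i+1)2^h,N\}\,],\qquad 0\le i2^h<N.
$$

We call $i$ the index of $B$, and say that $B$ *owns* the locations $a\le l<b$. The blocks form a binary tree, and each location has one owner at each level. We write $\operatorname{diam}B$ for the diameter of $\omega(B)$.

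Fix an integer $K\ge2$. The *window* $W(B)$ is the union of the blocks at the level of $B$ whose index differs from that of $B$ by at most $K$. It is contained in the window of the parent of $B$.

A *screen* assigns a verdict, pass or fail, to each pair $(B,g)$. The verdict must depend only on the walk in $W(B)$. It must also be unchanged if that part of the walk is moved by a lattice isometry and $g$ is conjugated accordingly. A move $(l,g)$ *passes* if $(B,g)$ passes for every owner $B$ of $l$. A single verdict can therefore remove $2^h$ moves. Let $w(\omega)$ be the number of passing moves.

Each block has its own coordinates, with its first site at the origin. It stores:

(i) the symmetry $Q_B$ converting its coordinates to those of its parent (for the root, to those of the lattice);

(ii) its end-to-end vector and bounding box;

(iii) for each $g\ne1$, expressed in its own coordinates, the verdict and the count

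$$
w(B,g)=\mathbf 1[(B,g)\text{ passes}]\sum_{C\text{ child of }B}w(C,Q_C^{-1}gQ_C).
$$

At level 0 the sum is replaced by 1.

**Proposition 1.** *With this structure, $w(\omega)$ is available in time $O(1)$, and a uniform passing move can be drawn in time $O(\log N)$. Carrying out a pivot requires $O(K\log N)$ operations, together with $O(K)$ verdicts at each level.*

*Proof.* We have $w(\omega)=\sum_g w(\text{root},g)$. To sample, choose $g$ in proportion to these counts. Then descend the tree, choosing each child in proportion to its count.

Now carry out $(l,g)$. The moving part of the walk consists of the leaf $[l,l+1]$ and the right-hand siblings of the owners of $l$. For each of these $O(\log N)$ blocks $C$, replace $Q_C$ by $R^{-1}gRQ_C$, where $R$ converts the coordinates of the parent of $C$ to lattice coordinates. Then recompute (ii) along the path from the leaf to the root.

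If $l\notin W(B)$, the walk in $W(B)$ and the coordinates of $B$ undergo the same rigid motion. The verdicts of $B$ and its descendants are then unchanged, and so are their counts. At most $2K+2$ blocks per level have $l\in W(B)$, and their windows lie within $2K+1$ blocks of the owner of $l$. We find the lattice coordinates of all these nearby blocks from the top down, at a cost of $O(K)$ per level. We then recompute (iii) from the bottom up. ∎

Every verdict below takes time $O(K^2)$. So the structure can be built in time $O(K^2N)$, occupies $O(N)$ words, and is updated in worst-case time

$$
O(K^3\log N). \tag{1}
$$

Items (i) and (ii) also support the intersection test of [5]. This compares boxes on the two sides of $l$, working outwards, and refines only the pairs that overlap.

Suppose that a screen passes every valid move. We then repeat the following steps.

1. Advance the iteration counter by a geometric random variable with success probability $w(\omega)/M$.
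2. Draw a uniform passing move.
3. Test the move, and carry it out if it is valid.

This reproduces the law of the pivot chain exactly. Indeed, that chain stays at $\omega$ until it proposes a passing move, and steps 1 and 2 give the joint law of the waiting time and that move. Observables are weighted by the number of iterations spent at each walk.

Our three screens agree at level 0. There $B=[l,l+1]$, and $(B,g)$ passes if $\bar\omega$ is self-avoiding on $W(B)$. The **local screen** passes everything at higher levels, so it passes every valid move.

The other two screens use a picture of the walk in which $B=[a,b]$ is collapsed to a point. A *cell* is a pair $(I,J)$ of blocks in $W(B)$, at the level of $B$, with $I\le B\le J$ in the order of indices. For $I<B$, let $X_I$ be the bounding box of $\omega(I)-\omega(a)$. For $J>B$, let $Y_J$ be the bounding box of $\omega(J)-\omega(b)$. Put $X_B=Y_B=\{0\}$, and

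$$
D_g(I,J)=\operatorname{dist}(X_I,\,gY_J).
$$

This does not depend on which location in $B$ is pivoted.

Given $l$ owned by $B$, identify the cell with the rectangle of points $(j,k)\in I\times J$ satisfying $j\le l\le k$. Define

$$
F(j,k)=\bar\omega(k)-\bar\omega(j),\qquad r=\max_{i\in B}\|\omega(i)-\omega(l)\|\le\operatorname{diam}B.
$$

The vector $\omega(j)-\omega(l)$ lies within $r$ of $X_I$, and $\omega(k)-\omega(l)$ lies within $r$ of $Y_J$. So throughout the cell, $F$ lies within $2r$ of the box $gY_J-X_I$. In particular,

$$
D_g(I,J)-2r\ \le\ \|F(j,k)\|\ \le\ D_g(I,J)+2r+\operatorname{diam}I+\operatorname{diam}J. \tag{2}
$$

For $g=1$ the same holds with $\omega$ in place of $\bar\omega$.

The **crossing screen** is for $d=2$. It uses the fact that two planar curves which cross decisively still cross after a small displacement. At a level $h\ge1$, call a cell *open* if $D_g(I,J)>2\operatorname{diam}B$. Label each open cell with a vector $u\in\{\pm e_1,\pm e_2\}$ such that $u\cdot x>2\operatorname{diam}B$ for all $x\in gY_J-X_I$. Then $u\cdot F>0$ on the cell, for every $l$ owned by $B$.

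Two cells are adjacent if each of their two indices differs by at most one, that is, if their rectangles meet. Adjacent open cells cannot have opposite labels. Passing from one to the other therefore turns the label by $0$ or $\pm\pi/2$. The pair $(B,g)$ fails if some closed chain of adjacent open cells has nonzero total turn. A breadth-first search that assigns cumulative angles decides this in time $O(K^2)$.

**Proposition 2.** *The pair $(B,g)$ fails exactly when $F$ has nonzero winding number about $0$ along some closed polygonal curve in the union of the open cells. The crossing screen passes every valid move.*

*Proof.* Such a curve determines a closed chain of open cells. Conversely, each closed chain is followed by such a curve, since cells are convex. Choose $\arg F$ continuously along the curve. Within a cell, it stays strictly within $\pi/2$ of one determination of the angle of the label. On entering the next cell this determination changes by less than $\pi$, and so it changes by exactly the turn. The total turn is thus $2\pi$ times the winding number. In particular, the verdict does not depend on the choice of labels.

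If $\bar\omega$ is self-avoiding, its interpolation is a simple curve. Then $F$ has no zero on $([0,l]\times[l,N])\setminus\{(l,l)\}$. This set is convex and contains all the open cells, so every winding number vanishes. ∎

For $d\ge3$ a small displacement can remove an intersection, and there is no such certificate of rejection. The **clearance screen** certifies acceptance instead. Fix $\nu\in[\frac12,1]$, assume $N\ge3$, and put

$$
\lambda=(\ln N)^2,\qquad t_h=\lambda2^{\nu h}.
$$

The screen is correct for any such $\nu$, and is meant to be used with the Flory exponent. At a level $h\ge1$, the pair $(B,g)$ passes if both of the following hold:

(a) the sibling of $B$, if there is one, has diameter at most $t_h$;

(b) $D_1(I,J)>6t_h$ and $D_g(I,J)>6t_h$ for every cell whose two indices differ by between $K/2$ and $K$.

Neither condition involves the interior of $B$. This is what makes the screen reversible. We call its passing moves *clear*.

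**Proposition 3.** *If $(l,g)$ is clear for $\omega$, then it is valid, and $(l,g^{-1})$ is clear for $\bar\omega$.*

*Proof.* Let $B$ be the level-$h$ owner of $l$. It is the union of $[l,l+1]$ and the siblings of the lower owners. A sibling at level 0 has diameter $1\le t_0$. So (a) and the inequality $2^\nu-1>1/3$ give

$$
r\le1+\sum_{i<h}t_i\le 1+3(t_h-\lambda)\le3t_h.
$$

Take integers $j<l<k$. Let $\Delta_h$ be the difference between the indices of the level-$h$ owners of $k-1$ and of $j$. If $\Delta_0\le K$, the level-0 verdict shows that $\bar\omega(j)\ne\bar\omega(k)$. Otherwise take the least $h$ with $\Delta_h\le K$. Then $\Delta_h\ge(\Delta_{h-1}-1)/2\ge K/2$, so (b) applies to a cell containing $(j,k)$. By (2), $\|F(j,k)\|>6t_h-2r\ge0$. Hence the move is valid.

The pivot moves each sibling rigidly, which preserves (a). It leaves each $X_I$ unchanged and replaces each $Y_J$ by $gY_J$. The two inequalities in (b) for $(\bar\omega,g^{-1})$ are therefore those for $(\omega,g)$ in the opposite order. The reverse move passes at level 0 because $\omega$ is self-avoiding. ∎

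We now define the *restricted chain*. With probability $\varepsilon=N^{-2}$ it performs an ordinary iteration. Otherwise it picks a move uniformly and carries it out if it is clear. Its transition matrix is symmetric by Proposition 3, and the ordinary iterations make it irreducible. So **its unique stationary distribution is exactly the uniform distribution on SAWs**.

To simulate it, we skip to the next ordinary iteration or clear proposal, using a geometric variable with success probability $\varepsilon+(1-\varepsilon)w(\omega)/M$. A clear move is never rejected and needs no intersection test, so it costs at most (1) from any walk. An ordinary iteration is tested in time $O(N)$, by writing out the walk and radix sorting its sites.

## 3 Analysis

From now on $\omega$ is a uniform SAW and $(l,g)$ is an independent uniform move. We define $T(N)$ as the mean work per iteration in equilibrium, divided by the probability that an iteration accepts a pivot.

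The two exact algorithms do work on two kinds of occasion.

1. A passing move is drawn and tested. Let $s$ be the probability that a move passes, and $\tau$ the mean time to test a passing move.
2. A pivot is accepted and the structure is updated. Let $U$ be the mean cost of the update.

Hence

$$
T(N)=U+\frac sf\,\bigl(\tau+O(\log N)\bigr). \tag{3}
$$

For the restricted chain, let $\eta$ be the conditional probability that a valid move is not clear. The acceptance rate is at least $(1-\eta)f$. Ordinary iterations add a mean cost of $O(\varepsilon N)=O(f)$ per iteration, apart from updates. So

$$
T(N)=O\!\left(K^3\log N+\frac1{1-\eta}\right). \tag{4}
$$

The quantity $\eta$ also measures how far the restricted chain is from the pivot chain. Start both from the same uniform walk and give them the same proposals. They can separate only when the pivot chain accepts a move that is not clear. The pivot chain is stationary, so

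$$
\mathbb P(\text{the chains differ within } m \text{ iterations})\le\eta\,mf. \tag{5}
$$

Here $mf$ is the expected number of accepted pivots. Thus the two chains agree with high probability for $o(1/\eta)$ accepted pivots.

It remains to bound $s/f$ and $\eta$. We first relate them to geometric events whose definitions do not mention the data structure.

- The walk is *regular* if $\|\omega(k)-\omega(j)\|\le\lambda(k-j)^\nu$ for all integers $j<k$.
- A *$\delta$-contact at $l$* is a pair of distinct integers $j\le l\le k$ with $\|\omega(k)-\omega(j)\|\le\delta(k-j)^\nu$.
- For $d=2$, a move has a *$\delta$-crossing* if, for some integer $1\le n\le N$, there is a closed polygonal curve in $\{(j,k)\in[0,N]^2:l-n\le j\le l\le k\le l+n\}$ along which $\|F\|>\delta n^\nu$ and $F$ has nonzero winding number.
- For $d=2$, a move is *$\delta$-grazing* if it is invalid, but has no $\delta$-crossing and creates no intersection between sites within $\delta^{-1/\nu}$ steps of $l$.

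**Lemma 4.** *Let $\omega$ be regular, and let $\delta=20\lambda K^{-\nu}$.*

*(a) A valid move is clear if neither $\omega$ nor $\bar\omega$ has a $\delta$-contact at $l$.*

*(b) A move that passes the crossing screen is either valid or $\delta$-grazing.*

*Proof.* Regularity bounds the diameter of every level-$h$ block by $t_h$. So (2) gives

$$
D_g(I,J)\ge\|F(j,k)\|-4t_h \tag{6}
$$

at every point of a cell.

(a) The level-0 verdict is a pass, and the condition on siblings holds. In a cell whose indices differ by at least $K/2$, let $j$ be the left end of $I$ and $k$ the right end of $J$. Then $k-j\ge K2^{h-1}$. Since $\bar\omega$ has no $\delta$-contact,

$$
\|F(j,k)\|>\delta(K/2)^\nu2^{\nu h}\ge10t_h.
$$

By (6), $D_g(I,J)>6t_h$. The same argument applied to $\omega$ gives $D_1(I,J)>6t_h$.

(b) A passing move creates no intersection within $K\ge\delta^{-1/\nu}$ steps of $l$. It remains to exclude a $\delta$-crossing. A crossing with $n\le K$ would force a zero of $F$ other than $(l,l)$ inside the level-0 window, which is impossible.

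If $n>K$, take the least $h$ with $n\le K2^h$. Then $h\ge1$, and the cells of the level-$h$ owner $B$ of $l$ cover the curve. Also $2^h<2n/K$, so $\delta n^\nu>10t_h$. By (6), every cell meeting the curve has $D_g>6t_h>2\operatorname{diam}B$, and is therefore open. By Proposition 2, $(B,g)$ fails, a contradiction. ∎

We use the following hypotheses, with $\nu$ the Flory exponent. The constants $\theta>0$ and $C$ do not depend on $N$ or $\delta$.

**(H1)** $f=N^{-p+o(1)}$ with $p>0$. For $K\le N$, a move creates no intersection within $K$ steps of $l$ with probability at most $K^{-p}N^{o(1)}$.

**(H2)** For each $\alpha>0$, the probability that the SAW-tree test takes time more than $N^\alpha$ decays faster than any power of $N$. This applies to tests of the whole walk and of a level-0 window.

**(H3)** The walk is regular with probability $1-O(N^{-2})$.

**(H4)** Given that the move is valid, $\omega$ has a $\delta$-contact at $l$ with probability at most $\delta^\theta(\ln N)^C$.

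**(H5)** For $d=2$, a move is $\delta$-grazing with probability at most $f\delta^\theta(\ln N)^C$, whenever $\delta^\theta(\ln N)^C\le1$.

Hypothesis (H1) is the assumption behind the $O(N)$ estimate of [2]. Hypothesis (H2) is a tail form of the estimate in [5], where the test does bounded mean work at each scale it reaches. Hypothesis (H3) is much weaker than the tail $\exp(-c\lambda^{1/(1-\nu)})$ predicted by Fisher [12].

The case for (H4) and (H5) is the following scaling argument, which is not a proof. At scale $n$, cut the two arms of the walk at $l$ into pieces of $\delta^{1/\nu}n$ steps. There are about $\delta^{-2/\nu}$ pairs of pieces. A typical pair lies within distance $\delta n^\nu$ with probability of order $\delta^{d+\theta_2}$, where $\theta_2$ is the contact exponent for two interior monomers [13]. Summing over $O(\log N)$ dyadic scales suggests

$$
\theta=d+\theta_2-2/\nu.
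$$

For $d=2$, the values $\theta_2=19/12$ [14] and $\nu=3/4$ give $\theta=11/12$. For $d=3$, the values $\theta_2\approx0.7$ and $\nu\approx0.588$ give $\theta\approx0.3$. Conditioning on validity changes the exponent attached to the pivot site, but should change only the amplitude of a contact elsewhere. A grazing intersection should be removable by a displacement of relative size $\delta$, and so be about as rare as a contact. We need only that $\theta$ is positive.

**Theorem 5.**

*(a) Under (H1) and (H2), the local screen simulates the pivot chain exactly with $T(N)\le N^{p/(1+p)+o(1)}$.*

*(b) For $d=2$, under (H3) and (H5), the crossing screen simulates the pivot chain exactly with $1+o(1)$ full intersection tests and $(\log N)^{O(1)}$ other operations per accepted pivot. If (H2) also holds, then $T(N)=N^{o(1)}$.*

*(c) Under (H3) and (H4), for every fixed $A>0$ the restricted chain can be run with $T(N)=(\log N)^{O(1)}$ and $\eta=O((\log N)^{-A})$.*

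*Proof.* Call a walk slow if any of its $O(N)$ possible tests takes time more than $N^\alpha$. By (H2) and a union bound, slow walks have superpolynomially small probability. The walks before and after an iteration are both uniform, every operation has polynomial worst-case cost, and $s\ge f\ge1/N$. So slow walks contribute $o(1)$ to $\tau$ and $U$. In particular, (H2) gives $\tau\le N^{o(1)}$.

(a) Evaluate the level-0 verdicts with the SAW-tree test. Proposition 1 and the preceding paragraph give $U\le KN^{o(1)}$. By (H1), $s/f\le(N/K)^pN^{o(1)}$. Then (3) becomes

$$
T(N)\le\bigl[K+(N/K)^p\bigr]N^{o(1)}.
$$

Take $K=\lceil N^{p/(1+p)}\rceil$.

(b) Take $K=\lceil(\ln N)^\kappa\rceil$, so that $\delta=20\lambda K^{-\nu}\le20(\ln N)^{2-\kappa\nu}$. For a large enough constant $\kappa$, Lemma 4(b), (H3) and (H5) give

$$
s/f\le1+\delta^\theta(\ln N)^C+O(N^{-1})=1+o(1).
$$

The claims follow from (1) and (3).

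(c) Choose $K$ in the same way. The map $(\omega,l,g)\mapsto(\bar\omega,l,g^{-1})$ is a bijection on the set of valid triples. So, given validity, $\bar\omega$ has a $\delta$-contact at $l$ with the same probability as $\omega$. Lemma 4(a), (H3) and (H4) give

$$
\eta\le2\delta^\theta(\ln N)^C+O(N^{-1}).
$$

Take $\kappa$ large in terms of $A$, and apply (4). ∎

The tail bound in (H2) is not needed in order to get below $p$. A window can always be tested in time $O(K)$ by radix sorting, so the local screen has $U=O(K^2+K\log N)$. Assume only (H1) and the mean bound $\tau=N^{o(1)}$. Then $K=\lceil N^{p/(2+p)}\rceil$ gives the exponent $2p/(2+p)<p$.

Above four dimensions the hypotheses of part (c) can be proved. There $p=0$, so the gain over [5] is in rigor and not in the exponent.

**Theorem 6.** *For $d\ge5$ and $\nu=1/2$, the acceptance fraction $f$ is bounded below by a positive constant, and (H3) and (H4) hold for large $N$. Hence Theorem 5(c) holds unconditionally.*

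*Proof.* Let $c_n$ count the $n$-step SAWs from $0$, let $c_n(x)$ count those ending at $x$, and let $\mu$ be the connective constant. Put $G_z(x)=\sum_nc_n(x)z^n$. We use two published results for $d\ge5$.

- Hara and Slade [15] proved that $c_n$ is asymptotic to a constant times $\mu^n$, so $\mu^n\le c_n\le C\mu^n$. They also proved that the mass satisfies $m(z)\sim c(\mu^{-1}-z)^{1/2}$.
- Liu [16, Theorem 1.3] proved that $G_z(x)\le C(1+\|x\|)^{2-d}e^{-cm(z)\|x\|}$ for $0<z<\mu^{-1}$.

Taking $z=(1-\frac1{2L})\mu^{-1}$, we obtain for $L\ge1$

$$
\Phi_L(x):=\sum_{n\le2L}c_n(x)\mu^{-n}\le C(1+\|x\|)^{2-d}e^{-c\|x\|/\sqrt L}. \tag{7}
$$

Cutting the walk at $j$ and $k$ gives

$$
\mathbb P(\omega(k)-\omega(j)=x)\le\frac{c_j\,c_{k-j}(x)\,c_{N-k}}{c_N}\le Cc_{k-j}(x)\mu^{-(k-j)}. \tag{8}
$$

*Regularity.* Apply (7) with $L=k-j$, and sum (8) over $j$, $k$ and $\lambda\sqrt L<\|x\|\le N$. The walk fails to be regular with probability at most $CN^{d+2}e^{-c\lambda}$. This proves (H3).

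*Contacts.* By (7) and Young's inequality, the $d$-fold convolution of $\Phi_L$ is at most $\|\Phi_L\|_{d/(d-1)}^d\le CL^{d/2}$. An $n$-step walk can be cut into $d$ consecutive, possibly empty, pieces in at least $cn^{d-1}$ ways. Therefore

$$
\sum_{L/2\le n\le2L}c_n(x)\mu^{-n}\le CL^{1-d/2}. \tag{9}
$$

Let $\delta\le1/2$. Suppose a regular walk has a $\delta$-contact $(j,k)$ at $l$ with $L\le k-j<2L$. Self-avoidance forces $\delta\sqrt{2L}\ge1$. There are at least $\delta^4L^2$ integer pairs with $j'\in[j,j+\delta^2L]$ and $k'\in[k-\delta^2L,k]$. By regularity, each satisfies

$$
|j'-l|\le2L,\qquad L/2\le k'-j'\le2L,\qquad\|\omega(k')-\omega(j')\|\le4\lambda\delta\sqrt L.
$$

By (8) and (9), the expected number of pairs with these three properties is at most

$$
CL\cdot L^{1-d/2}(\lambda\delta\sqrt L)^d=CL^2(\lambda\delta)^d.
$$

Markov's inequality bounds the probability of our event by $C\lambda^d\delta^{d-4}$. We sum this over dyadic $L\le N$. Contacts require $\delta\ge N^{-1/2}$, so the probability of an irregular walk can be absorbed into the bound. This gives (H4) with $\theta=1$, provided that $f\ge c>0$.

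*Acceptance.* Write $G=G_{1/\mu}$. By (7), $G(x)\le C(1+\|x\|)^{2-d}$. Let $\rho_n$ count the $n$-step SAWs from $0$ that avoid the ray $\{-ie_1:i\ge1\}$. Prepending a step $e_1$ shows that $\rho_n$ is nondecreasing. Cut an arbitrary SAW at the farthest point it visits on $\{-ie_1:i\ge0\}$. This gives

$$
\mu^n\le c_n\le\sum_{m\le n}u_m\rho_{n-m},\qquad u_m=\sum_{i\ge0}c_m(-ie_1).
$$

The series $\sum_mu_m\mu^{-m}=\sum_iG(-ie_1)$ converges. So for a fixed large $m_0$, the terms with $m>m_0$ contribute at most $\mu^n/2$. The others contribute at most $\rho_n\sum_{m\le m_0}u_m$. Hence $\rho_n\ge c\mu^n$.

Fix $g\ne1$ with $ge_1=e_1$, and let $m\le l\le N-m$. Take the straight segment from $-me_1$ to $me_1$. Attach a SAW $\beta$ of $l-m$ steps at its left end, and a SAW $\beta'$ of $N-l-m$ steps at its right end. Require each to avoid the ray that leaves its starting point along the segment. There are at least $c\mu^{N-2m}$ such pairs.

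If $\beta$ meets neither $\beta'$ nor $g\beta'$, the resulting $N$-step walk is self-avoiding and $(l,g)$ is valid for it. At most $C\mu^nG(y)$ of the $n$-step SAWs from $0$ visit a given site $y$. So at most $C\mu^{N-2m}(G*G)(2me_1)$ pairs violate this condition. Since $G$ is square summable, $G*G$ vanishes at infinity. For a fixed large $m$, at least $c'\mu^N$ pairs therefore remain, uniformly in $l$. Hence $f\ge c''>0$. ∎

These results are asymptotic. On the square lattice $1/f$ is only about 53 at $N=10^9$ [6], while the two multiscale screens carry high powers of $\log N$. We do not claim that they outperform the SAW-tree at such lengths. The local screen has much less overhead and is the natural one to try first.

In three dimensions we have reached exponent zero only for the restricted chain. Whether the unrestricted chain can be simulated exactly in time $N^{o(1)}$ per accepted pivot remains open. So does a proof of (H1)–(H5) for $d=2,3$.
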